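\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\VEF}{\mathsf{VE}^{\mathsf F}}
\newcommand{\VEL}{\mathsf{VE}^{\mathcal L}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\VA}{\mathsf{VA}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Fs}{\mathsf{Fs}}
\newcommand{\Raw}{\mathsf{R}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\Def}{\mathsf{def}}
\newcommand{\Use}{\mathsf{use}}
\newcommand{\Arr}{\mathsf{arr}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Let}[3]{\mathtt{let}\ #1=#2\ \mathtt{in}\ #3}

\begin{document}

\title{Variable Elimination as Rewriting:\\ a Proof by Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Variable Elimination by Connected Components}
\institute{}
\maketitle

\begin{abstract}
Variable Elimination computes a marginal of a Bayesian network by summing out
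one variable at a time from a collection of factors. Ehrhard, Faggian and
Pagani recast it as a rewriting of let-terms in a linear $\lambda$-calculus,
and showed that the two algorithms produce the same factors for every
elimination order. We give a short proof of their theorem. Each definition of
a term gets its own factor, and two factors are linked when they share the
variable to be eliminated or a bound arrow variable. Both algorithms then
\emph{contract the connected components} of this graph. One lemma on factors
replaces the case-by-case calculations of the original proof.

\keywords{Variable Elimination \and Linear Lambda Calculus \and
Probabilistic Programming \and Rewriting}
\end{abstract}

\section{Introduction}

A discrete probabilistic program describes a distribution, and \emph{exact
inference} is the task of computing it. For Bayesian networks, the basic method
is Variable Elimination~\cite{ZP94}. It maintains a collection of tables,
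called \emph{factors}. To eliminate a variable $x$, it multiplies the factors
that mention $x$ and sums $x$ out of the product. Since the cost depends on the
order of the eliminations, a version of the method for programs should be able
to follow any order.

Ehrhard, Faggian and Pagani~\cite{EFP25} obtained such a version. They
associate factors $\Fs(\ell)$ with a let-term $\ell$ of a linear
$\lambda$-calculus, and define a rewriting strategy $\VEL(\ell,x)$ which makes
$x$ local to one definition. Their main theorem compares it with the classical
step $\VEF$:
\[
  \Fs(\VEL(\ell,x))=\VEF(\Fs(\ell),x).
\]
The difficulty comes from the arrow variables, which the strategy introduces in
order to move a definition past one it depends on. The map $\Fs$ merges the
definition that binds an arrow variable with the one that consumes it, however
far apart they are. So a local rewriting step involves distant parts of the
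term. The original proof calculates $\Fs$ after each clause of the strategy and
of its auxiliary procedures, with subcases according to which definitions bind
arrow variables and where these are consumed.

We prove the same theorem, for the same algorithm, without these calculations.
There are two ideas.

\paragraph{One factor per definition.}
We work with the \emph{raw} factors $\Raw(\ell)$: one for each definition and
one for the output, with no merging. On raw factors every rewriting step is
local. Moreover, $\Fs(\ell)$ is just the result of running the classical
algorithm on $\Raw(\ell)$ to eliminate the bound arrow variables. These
variables can therefore be treated exactly like $x$. Let $S$ consist of them
and of $x$.

\paragraph{One invariant for both algorithms.}
Link two factors when they share a variable of $S$. For example, take $e$
closed of type $\Bool\otimes(\Bool\multimap\Bool)$, and
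\[
  \ell\;=\;\big((x,f)=e\big);\ (y=\mathtt Mx);\ (z=fy);\ (z'=\mathtt Nz);\ z'.
\]
Showing each raw factor by its set of variables, the graph is
\[
  \{x,y\}\overset{x}{\longleftrightarrow}\{x,f\}
  \overset{f}{\longleftrightarrow}\{f,y,z\}
  \qquad\quad\{z,z'\}\qquad\quad\{z'\}.
\]
Multiply the factors of each connected component, sum out $S$, and call the
result $\Raw(\ell)/S$. By distributivity, doing part of this work in advance
does not change the result. The classical algorithm only does such work, and we
shall check that the rewriting strategy also stays within components. In the
example, it fuses the second definition with the third, and then the first with
the result. So for $\ell'=\VEL(\ell,x)$, in which $x$ has become local,
\begin{equation}\label{eq:chain}
  \Fs(\ell')\;=\;\Raw(\ell')/S\;=\;\Raw(\ell)/S\;=\;\VEF(\Fs(\ell),x).
\end{equation}
The distributive law for factors is used once, in Lemma~\ref{lem:contraction}.
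The induction along the strategy concerns only sets of variables.

\paragraph{Contents of the paper.}
Sect.~\ref{sec:calculus} recalls the calculus. Sect.~\ref{sec:factors}
introduces contraction, which gives the outer equalities of~\eqref{eq:chain}.
Sect.~\ref{sec:rewriting} gives the middle one, and with it soundness and
completeness (Th.~\ref{th:main}, Cor.~\ref{cor:main}). The Appendix contains
the proofs in full. From~\cite{EFP25} we take definitions, but we assume no
result.

\subsection*{Related work}

The algorithm on factors is that of Zhang and Poole~\cite{ZP94}. Koller,
McAllester and Pfeffer~\cite{KMP97} performed it on programs for one fixed
order, and Gorinova et al.~\cite{GGSV22} use it in a transformation that
removes discrete parameters. The closest work is~\cite{EFP25}, which contains
the only earlier proof of Th.~\ref{th:main} that we know. The calculus, the
strategy and the statement are due to its authors. Their proof also uses
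instances of identity~\eqref{eq:fusion} and the free-variable property in
Lemma~\ref{lem:VA}, both of which we prove here.

More recently, Di Guardia, Ehrhard, Evrard and Faggian~\cite{DEEF26} have
described Variable Elimination as a factorisation of proof-nets, and Peterseim
and Lopuha\"a-Zwakenberg~\cite{PL26} have obtained fixed-parameter tractable
inference by decomposing string diagrams. Both work on a graphical syntax
rather than on let-terms.

\paragraph{Elimination and connectivity.}
Lemma~\ref{lem:contraction} is folklore. That the outcome of several
eliminations is independent of their order, and is governed by paths through
the eliminated variables, goes back to nonserial dynamic
programming~\cite{BB72} and to vertex elimination in graphs~\cite{RTL76}. The
same principle underlies tensor network contraction~\cite{MS08}, and the
algebraic laws it needs were isolated by Shenoy and Shafer~\cite{SS90}. Our
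contribution is to apply it to raw factors, counting arrow variables among the
eliminated ones, so that it becomes an invariant of the rewriting.

\section{The Calculus $\mathcal L$ and its Let-Terms}\label{sec:calculus}

We follow~\cite{EFP25}, adding only an empty pattern $()$ of unit type. It
covers a case in which the original algorithm is undefined
(Remark~\ref{rk:reading}).

\subsection{Syntax}

Positive types $P,Q$ and general types $T$ are given by
\[
  P,Q::=\mathbf 1\mid\Bool\mid P\otimes Q,\qquad
  T::=P\mid P\multimap T\mid P\otimes T.
\]
Every variable $v$ has a fixed type, which is either positive (variables
$x,y,z$) or an arrow $P\multimap T$ (variables $f,g$). Patterns and expressions
are
\begin{align*}
  \vec v&::=()\mid v\mid(\vec v,\vec v'),\\
  e&::=()\mid v\mid\mathtt M\vec x\mid f\vec x\mid(e,e')\mid
       \lambda\vec x.e\mid\Let{\vec v}{e}{e'}.
\end{align*}
No variable is repeated in a pattern, and $\vec x,\vec y$ range over
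\emph{positive} patterns, those without arrow variables. The constants
$\mathtt M$ are stochastic matrices, and $\mathtt M()$ is written $\mathtt M$.
Patterns are typed as expressions, by the following rules.
\begin{itemize}
\item A variable has its fixed type, and $():\mathbf 1$.
\item Let $\vec x:P$. Then $\mathtt M\vec x:Q$ if $\mathtt M$ is a matrix from
  $P$ to $Q$; $f\vec x:T$ if $f:P\multimap T$; and
  $\lambda\vec x.e:P\multimap T$ if $e:T$.
\item $(e,e'):P\otimes T$ if $e:P$ and $e':T$ share no free arrow variable.
\item $\Let{\vec v}{e}{e'}$ has the type of $e'$ if $\vec v$ and $e$ have the
  same type, $e$ and $e'$ share no free arrow variable, and every arrow
  variable of $\vec v$ is free in $e'$.
\end{itemize}
Thus a typed pattern has at most one arrow variable, in rightmost position. We
write $\vec v\setminus H$ for the pattern obtained by erasing the variables of
$H$: a pair that loses a component is replaced by the other one, and the result
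is $()$ if nothing is left. Erasing keeps a pattern well typed.

A \emph{definition} $d$ is a pair $(\vec v=e)$ of a pattern and an expression
of the same type. It \emph{defines} the variables $\Def(d):=\FV(\vec v)$ and
\emph{uses} the variables $\Use(d):=\FV(e)$. The set of arrow variables in
$\Def(d)$ is $\Arr(d)$. We abbreviate $\Let{\vec v}{e}{m}$ to $d;m$.

A \emph{let-term} is a well-typed expression $d_1;\dots;d_n;\vec w$, where
$d_i=(\vec v_i=e_i)$ and the \emph{output} $\vec w$ is a pattern. It is
\emph{positive} if $\vec w$ is. Its \emph{defined} variables are those of the
$\vec v_i$; binders inside the $e_i$ do not count. We use $\ell,m$ for
let-terms and $D$ for lists of definitions. As usual, names are chosen so that:
\begin{description}
\item[(N)] a variable defined by $d_i$ is defined by no other $d_j$, and is
  used by none of $d_1,\dots,d_i$.
\end{description}
Given (N), the side conditions of the $n$ outer $\mathtt{let}$s say exactly
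that:
\begin{description}
\item[(L)] each arrow variable is free in at most one of
  $e_1,\dots,e_n,\vec w$, and in exactly one if it is defined.
\end{description}

\subsection{Semantics}

The model is that of weighted relations~\cite{LMMP13}. Each type has a finite
\emph{web}: $|\mathbf 1|=\{\star\}$, $|\Bool|=\{\mathtt t,\mathtt f\}$ and
$|P\otimes T|=|P\multimap T|=|P|\times|T|$. A \emph{valuation} $\rho$ sends
each variable to an element of the web of its type. It extends componentwise to
patterns, and $\rho[\vec v\mapsto c]$ is the update of $\rho$ on the variables
of $\vec v$ which sends $\vec v$ to $c$. For $e:T$ and $b\in|T|$, the weight
$\Sem e(\rho,b)\geq0$ is defined as follows, with $\delta$ the Kronecker
symbol:
\begin{align*}
  \Sem{\vec v}(\rho,b)&=\delta_{\rho(\vec v),b},\\
  \Sem{\mathtt M\vec x}(\rho,b)&=\mathtt M_{\rho(\vec x),b},\\
  \Sem{f\vec x}(\rho,b)&=\delta_{\rho(f),(\rho(\vec x),b)},\\
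  \Sem{(e,e')}(\rho,(b,b'))&=\Sem e(\rho,b)\,\Sem{e'}(\rho,b'),\\
  \Sem{\lambda\vec x.e}(\rho,(a,b))&=\Sem e(\rho[\vec x\mapsto a],b),\\
  \Sem{\Let{\vec v}{e}{e'}}(\rho,b)&=\textstyle\sum_c
     \Sem e(\rho,c)\,\Sem{e'}(\rho[\vec v\mapsto c],b).
\end{align*}
The weight $\Sem e(\rho,b)$ depends on $\rho$ only through $\FV(e)$.

\section{Variable Elimination $\VEF$ as Contraction of Factors}
\label{sec:factors}

We recall factors and the classical algorithm, and then describe its result in
a way that does not refer to an order.

\subsection{Factors}

\begin{definition}[Factor]
A \emph{factor} $\phi$ consists of a finite set of variables $\Var(\phi)$ and a
non-negative function of valuations that depends only on these variables. The
\emph{product} $\phi\odot\psi$ is the pointwise product, with variables
$\Var(\phi)\cup\Var(\psi)$. For a set of variables $H$, the factor
$\sum_H\phi$ has variables $\Var(\phi)\setminus H$, and is obtained by summing
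$\phi$ over all values of the variables in $H\cap\Var(\phi)$.
\end{definition}
The product is associative and commutative. Regrouping finite sums and
distributing products over them gives
\begin{equation}\label{eq:laws}
\begin{aligned}
  \textstyle\sum_S\sum_H\phi&=\textstyle\sum_S\phi
     &&\text{if }H\subseteq S,\\
  \textstyle(\sum_H\phi)\odot\psi&=\textstyle\sum_H(\phi\odot\psi)
     &&\text{if }H\cap\Var(\psi)=\emptyset.
\end{aligned}
\end{equation}
Collections $\Gamma,\Delta,\dots$ of factors are finite multisets, with union
$\uplus$. We write $\bigodot\Gamma$ for the product of the members of $\Gamma$
and $\Var(\Gamma)$ for the set of their variables. The members having $v$ as a
variable form $\Gamma_v$, and the others form $\Gamma_{\neg v}$.

\begin{definition}[Elimination on factors]
We set
\[
  \VEF(\Gamma,v):=\{\textstyle\sum_v\bigodot\Gamma_v\}\uplus\Gamma_{\neg v}.
\]
A sequence of variables is eliminated from left to right.
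\end{definition}

\subsection{Let-Terms as Multisets of Factors}

\begin{definition}[Factors of a let-term]\label{def:Fs}
The factor $\F(d)$ of $d=(\vec v=e)$ has variables $\Def(d)\cup\Use(d)$ and
values $\F(d)(\rho):=\Sem e(\rho,\rho(\vec v))$. The factor $1_{\vec w}$ has
variables $\FV(\vec w)$ and constant value $1$. On positive let-terms,
$\Fs(\vec w):=\{1_{\vec w}\}$ and
\[
  \Fs(d;m):=
  \begin{cases}
    \{\F(d)\}\uplus\Fs(m)&\text{if }\Arr(d)=\emptyset,\\
    \big\{\sum_f\big(\F(d)\odot\bigodot\Fs(m)_f\big)\big\}
      \uplus\Fs(m)_{\neg f}&\text{if }\Arr(d)=\{f\}.
  \end{cases}
\]
\end{definition}
This is the map of~\cite{EFP25}. Our proof uses the following simpler one.

\begin{definition}[Raw factors]
For $D=d_1;\dots;d_n$, we set
\[
  \Raw(D):=\{\F(d_1),\dots,\F(d_n)\},\qquad
  \Raw(D;\vec w):=\Raw(D)\uplus\{1_{\vec w}\}.
\]
\end{definition}
Note that $\Var(\Raw(\ell))$ consists of the free and the defined variables of
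$\ell$.

\subsection{Contraction of Components}

\begin{definition}[Contraction]
Let $S$ be a set of variables. Two members of $\Gamma$ are \emph{linked} if
they share a variable of $S$. The connected components of this graph are the
\emph{$S$-components} of $\Gamma$, and $\Gamma/S$ is the multiset
\[
  \Gamma/S:=\big\{\textstyle\sum_S\bigodot C\ \big|\
     C\text{ an $S$-component of }\Gamma\big\}.
\]
\end{definition}
Clearly $\Gamma/S$ depends on $S$ only through $S\cap\Var(\Gamma)$, and equals
$\Gamma$ when this set is empty.

\begin{lemma}[Partial contraction]\label{lem:contraction}
Let $\Gamma=\Delta\uplus\Xi$, where $\Delta$ is non-empty and lies in one
$S$-component of $\Gamma$. Let $H\subseteq S$ be disjoint from $\Var(\Xi)$.
Then
\[
  \big(\{\textstyle\sum_H\bigodot\Delta\}\uplus\Xi\big)/S=\Gamma/S.
\]
\end{lemma}
A step of $\VEF$ is a partial contraction, and the second clause for $\Fs(d;m)$
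is a step of $\VEF$. This gives closed forms for both (see
Appendix~\ref{app:factors}).

\begin{proposition}[Closed forms]\label{prop:closed}
\begin{enumerate}
\item If $v_1,\dots,v_h\in\Var(\Gamma)$ are distinct, then
  $\VEF(\Gamma,(v_1,\dots,v_h))=\Gamma/\{v_1,\dots,v_h\}$.
\item Let $\ell$ be a positive let-term and $A$ the set of all arrow variables
  not free in $\ell$. Then $\Fs(\ell)=\Raw(\ell)/A$. If $x$ is a positive
  variable defined in $\ell$, then
  $\VEF(\Fs(\ell),x)=\Raw(\ell)/(A\cup\{x\})$.
\end{enumerate}
\end{proposition}

\section{Variable Elimination $\VEL$ as Safe Rewriting}\label{sec:rewriting}

Throughout this section, $\ell$ is a positive let-term, not necessarily closed,
and $x$ is a positive variable defined in $\ell$ and absent from its output. We
fix
\[
  S:=\{x\}\cup\{f\mid f\text{ an arrow variable not free in }\ell\},
\]
and ``component'' means $S$-component. We first single out rewriting steps that
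preserve $\Raw(\cdot)/S$. We then show that the strategy takes no other step.

\subsection{Safe Rewriting}

Let $d_i=(\vec v_i=e_i)$ for $i=1,2$, and let
$\Arr(d_1)\subseteq H\subseteq\Def(d_1)$. The pattern
$\vec y:=\vec v_1\setminus H$ is positive, and the \emph{fusion} of $d_1$ and
$d_2$ hiding $H$ is the definition
\[
  d_1\triangleright_Hd_2:=
  \big((\vec y,\vec v_2)=\Let{\vec v_1}{e_1}{(\vec y,e_2)}\big),
\]
where $(\vec y,t)$ stands for $t$ if $\vec y=()$. A \emph{step} rewrites a
suffix of a let-term by one of the following rules.
\[
\begin{array}{l@{\quad}l}
(\gamma_1)& d_1;d_2;m\ \to\ d_2;d_1;m\\
  &\qquad\text{if }\Def(d_1)\cap\Use(d_2)=\emptyset;\\[4pt]
(\gamma_2)& d_1;d_2;m\ \to\ (g=\lambda\vec y.e_2);\,d_1;\,
     (\vec v_2=g\vec y);\,m\\
  &\qquad\text{if }\Def(d_1)\cap\Use(d_2)=\FV(\vec y)\neq\emptyset,
     \text{ with $\vec y$ positive}\\
  &\qquad\text{and $g$ fresh for the whole term;}\\[4pt]
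(\mu_H)& d_1;d_2;m\ \to\ (d_1\triangleright_Hd_2);m\\
  &\qquad\text{if }H\cap\FV(m)=\emptyset;\\[4pt]
(\epsilon_x)& d_1;m\ \to\ \big(\vec v_1\setminus\{x\}=
     \Let{\vec v_1}{e_1}{\vec v_1\setminus\{x\}}\big);m\\
  &\qquad\text{if }x\in\Def(d_1)\setminus\FV(m).
\end{array}
\]
For $H=\Arr(d_1)$, the rule $\mu_H$ covers the rules $\mu$ and $\gamma_3$
of~\cite{EFP25}. For $H=\Arr(d_1)\cup\{x\}$, it is the fusion performed in
case~2 of~\cite[Def.~8]{EFP25}.

\begin{proposition}[Subject reduction]\label{prop:subject}
A step preserves well-typedness, condition \textup{(N)}, the output, and the
free variables of the rewritten suffix.
\end{proposition}
In particular, every arrow variable defined in a reduct of $\ell$ belongs to
$S$.

\begin{definition}[Safe step]
The steps $\gamma_1$, $\gamma_2$ and $\epsilon_x$ are \emph{safe}. A step
$\mu_H$ on a term $D;d_1;d_2;m$ is \emph{safe} if $H\subseteq S$ and
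$\F(d_1),\F(d_2)$ lie in the same component of $\Raw(D;d_1;d_2;m)$.
\end{definition}
On raw factors, a safe step does nothing, performs a partial contraction, or
undoes one. Hence (see Appendix~\ref{app:rewriting}):

\begin{lemma}[Invariance]\label{lem:invariance}
If $\ell$ rewrites to $\ell'$ by safe steps, then
$\Raw(\ell')/S=\Raw(\ell)/S$.
\end{lemma}

\subsection{The Elimination Strategy}

The strategy consists of three procedures~\cite[Defs.~6--8]{EFP25}.

\begin{definition}[Swapping]
The term $\SD(d_1;d_2;m)$ is the result of $\gamma_1$ or $\gamma_2$, if one of
them applies to $d_1;d_2$. Otherwise it is the result of $\mu_{\Arr(d_1)}$.
\end{definition}
In the last case $d_2$ uses the arrow variable of $d_1$. By (L) this variable
is not free in $m$, so the rule applies. It also links $\F(d_1)$ to $\F(d_2)$.
Therefore \emph{applying $\SD$ to a suffix of a reduct of $\ell$ is a safe
step}.

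\begin{definition}[Anticipation]\label{def:VA}
Let $m$ be a positive let-term, and let $V\subseteq\FV(m)$ be non-empty and
disjoint from the output. Then $m$ has the form $d_1;m_1$. Put
$W:=(V\cap\FV(m_1))\cup\Arr(d_1)$.
\begin{enumerate}
\item If $V\cap\Use(d_1)=\emptyset$, then $\VA(m,V):=\SD(d_1;\VA(m_1,V))$.
\item If $V\cap\Use(d_1)\neq\emptyset$ and $W=\emptyset$, then $\VA(m,V):=m$.
\item Otherwise $\VA(m,V):=(d_1\triangleright_{\Arr(d_1)}d_2);m_2$, where
  $d_2;m_2=\VA(m_1,W)$.
\end{enumerate}
\end{definition}

\begin{definition}[Elimination on let-terms]\label{def:VE}
Write $\ell=d;m$.
\begin{enumerate}
\item If $x\in\Def(d)\setminus\FV(m)$, then $\VEL(\ell,x)$ is the result of
  $\epsilon_x$ on $d;m$.
\item If $x\in\Def(d)\cap\FV(m)$, then
  $\VEL(\ell,x):=(d\triangleright_Hd');m'$, where $H=\{x\}\cup\Arr(d)$ and
  $d';m'=\VA(m,H)$.
\item If $x\notin\Def(d)$, then $\VEL(\ell,x):=\SD(d;\VEL(m,x))$.
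\end{enumerate}
A sequence of variables is eliminated from left to right.
\end{definition}

\begin{remark}\label{rk:reading}
Three details of the printed definitions in~\cite{EFP25} need attention,
whichever proof one uses.
\begin{itemize}
\item The stopping clause~2 of Def.~\ref{def:VA} is not spelled out there,
  although the worked example \cite[Fig.~7]{EFP25} follows it. Without it an
  unrelated definition would be fused. Eliminating $x$ from
  $(x=\mathtt M);(y=\mathtt Nx);(z=\mathtt K);(y,z)$ would then leave two
  factors, whereas $\VEF$ leaves three.
\item The formula for case~2(b) of their Def.~8 keeps $x$ in the new pattern.
  We erase it, as their proof requires.
\item In clause~1 of Def.~\ref{def:VE}, the pattern of $d$ may be $x$ alone.
  Their grammar then has no pattern for the result. This is the only case in
  which the strategy introduces $()$.
\end{itemize}
\end{remark}

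It remains to see that the fusions made by $\VA$ are safe. The two fused
factors need not be linked directly, as the example in the Introduction shows.
They are connected through \emph{earlier} definitions. These are still
untouched when the fusion happens, because the recursion rewrites from right to
left.

\begin{lemma}[Anticipation is safe]\label{lem:VA}
Let $\ell=D;m$, and let $V\subseteq S\cap\FV(m)$ be non-empty and disjoint from
the output. Suppose that $V\subseteq\Var(C)$ for one component $C$ of
$\Raw(D)$. Then $\VA(m,V)$ is a well-defined let-term $d';m'$, and:
\begin{enumerate}
\item[(a)] $\ell$ rewrites to $D;d';m'$ by safe steps, all to the right of $D$;
\item[(b)] $V\cap\FV(m')=\emptyset$, and hence $V\subseteq\Use(d')$.
\end{enumerate}
\end{lemma}

So the whole strategy is safe, and the chain~\eqref{eq:chain} yields its
soundness and completeness. The proofs are in Appendix~\ref{app:rewriting}.

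\begin{theorem}[Ehrhard, Faggian and Pagani]\label{th:main}
Let $\ell$ be a positive let-term, and $x$ a positive variable defined in
$\ell$ and absent from its output. Then
\[
  \Fs(\VEL(\ell,x))=\VEF(\Fs(\ell),x).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\ell$ be a positive let-term, and $x_1,\dots,x_n$ distinct positive
variables defined in $\ell$ and absent from its output. Then
\[
  \Fs(\VEL(\ell,(x_1,\dots,x_n)))=\VEF(\Fs(\ell),(x_1,\dots,x_n)).
\]
\end{corollary}

\section{Conclusions and discussion}

Forming the factors of a let-term, eliminating a variable from them, and safely
fusing two definitions are all instances of partial contraction. The two
versions of Variable Elimination agree because both end with every component
contracted.

\paragraph{Other strategies.}
The chain~\eqref{eq:chain} uses two facts about $\ell'$: it is reached by safe
steps, and it no longer defines $x$. Any other strategy with these properties
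is therefore correct too. For instance, the final swaps in clause~3 of
Def.~\ref{def:VE} may be omitted.

\paragraph{Other weights.}
We have not used that the matrices are stochastic. The proof applies unchanged
to arbitrary non-negative matrices, such as the $0/1$ matrices that express
evidence, and to weights in any commutative semiring.

\appendix
\section*{Appendix}

\section{Proofs of Section~\ref{sec:factors}}\label{app:factors}

\begin{proof}[of Lemma~\ref{lem:contraction}]
Put $\psi:=\sum_H\bigodot\Delta$. Since $H\cap\Var(\Xi)=\emptyset$, a member of
$\Xi$ is linked to $\psi$ exactly when it is linked to some member of $\Delta$.
So the new graph is the old one with the vertices of $\Delta$ identified. The
component $\Delta\uplus\Theta$ containing them becomes $\{\psi\}\uplus\Theta$,
and the other components are unchanged. By~\eqref{eq:laws},
\[
  \textstyle\sum_S(\psi\odot\bigodot\Theta)
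  =\sum_S\sum_H\bigodot(\Delta\uplus\Theta)
  =\sum_S\bigodot(\Delta\uplus\Theta),
\]
so this component contributes the same factor as before.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:closed}]
1. Let $S=\{v_1,\dots,v_h\}$. Eliminating $v_i$ removes $v_i$ and no other
variable. It is an instance of Lemma~\ref{lem:contraction}, with $H=\{v_i\}$
and $\Delta$ the factors that currently have $v_i$ as a variable. So the final
multiset $\Gamma'$ satisfies $\Gamma'/S=\Gamma/S$. It has no variable in $S$,
hence $\Gamma'=\Gamma'/S$.

2. We claim that $\Fs(\ell)$ results from $\Raw(\ell)$ by eliminating the
defined arrow variables, from the last to the first. This is clear if $\ell$ is
a pattern. Let $\ell=d;m$. By (N), the variables defined in $m$ are not
variables of $\F(d)$. By induction, eliminating the arrow variables among them
turns $\Raw(\ell)$ into $\{\F(d)\}\uplus\Fs(m)$. Eliminating next the arrow
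variable of $d$, if there is one, gives $\Fs(\ell)$ by Def.~\ref{def:Fs}. This
proves the claim. The defined arrow variables form the set
$A\cap\Var(\Raw(\ell))$, so both equalities follow from item~1.\qed
\end{proof}

\section{Proofs of Section~\ref{sec:rewriting}}\label{app:rewriting}

\begin{proof}[of Proposition~\ref{prop:subject}]
No rule touches the output. In $\gamma_1$, neither definition uses a variable
defined by the other, by the side condition and (N). In $\gamma_2$, the
definition of $g$ uses $\Use(d_2)\setminus\Def(d_1)$, and $g$ is fresh and used
once. In $\mu_H$ the new definition uses
$\Use(d_1)\cup(\Use(d_2)\setminus\Def(d_1))$, and in $\epsilon_x$ it uses
$\Use(d_1)$. In these two rules, the variables that cease to be defined are not
free in $m$. Thus each rule preserves the free variables, (N) and (L).

It remains to type the new definitions. For $\gamma_2$ and $\epsilon_x$ this is
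immediate, as $\vec y$ and $x$ are positive. In $\mu_H$, the two pairs are well
typed because $\vec y$ is positive. The inner $\mathtt{let}$ is well typed by
(L): $e_1$ and $e_2$ share no free arrow variable, and an arrow variable of
$\vec v_1$, not being free in $m$, is free in $e_2$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:invariance}]
Consider one safe step. The rule $\gamma_1$ does not change the raw factors.

For $\mu_H$, we have
\begin{equation}\label{eq:fusion}
  \F(d_1\triangleright_Hd_2)=\textstyle\sum_H\big(\F(d_1)\odot\F(d_2)\big).
\end{equation}
Indeed, both sides have the same variables. Writing
$\rho_c:=\rho[\vec v_1\mapsto c]$, the value of the left side at $\rho$ is
\[
  \textstyle\sum_c\Sem{e_1}(\rho,c)\;\delta_{\rho_c(\vec y),\rho(\vec y)}\;
  \Sem{e_2}(\rho_c,\rho(\vec v_2)).
\]
By (N), the first and last terms of the product are $\F(d_1)(\rho_c)$ and
$\F(d_2)(\rho_c)$. The middle one selects exactly the valuations $\rho_c$ that
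agree with $\rho$ outside $H$. This proves~\eqref{eq:fusion}. The same
computation without $d_2$ shows that $\epsilon_x$ replaces $\F(d_1)$ by
$\sum_x\F(d_1)$. In both rules the summed variables belong to no other raw
factor, by (N) and the side condition. As the step is safe,
Lemma~\ref{lem:contraction} applies.

For $\gamma_2$, we have
\[
  \textstyle\sum_g\big(\F(g=\lambda\vec y.e_2)\odot\F(\vec v_2=g\vec y)\big)
  =\F(d_2).
\]
The variables agree because $\FV(\vec y)\subseteq\Use(d_2)$, and the value of
the left side at $\rho$ is
\[
  \textstyle\sum_{(a,b)}\Sem{e_2}(\rho[\vec y\mapsto a],b)\;
  \delta_{(a,b),(\rho(\vec y),\rho(\vec v_2))}
  =\Sem{e_2}(\rho,\rho(\vec v_2)).
\]
The variable $g\in S$ links the two new factors and belongs to no other. So
Lemma~\ref{lem:contraction} applies, from the new term to the old one.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:VA}]
The second half of (b) follows from the first, since (a) and
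Prop.~\ref{prop:subject} give $V\subseteq\FV(m)=\FV(d';m')$. We prove the rest
by induction on $m=d_1;m_1$, following the clauses of Def.~\ref{def:VA}. As
$V\subseteq\Var(\Raw(D))$, by (N) no definition to the right of $D$ defines a
variable of $V$.

\emph{Clause 1.} Here $V\subseteq\FV(m_1)$, and $C$ lies in a component of
$\Raw(D;d_1)$. The induction hypothesis, with prefix $D;d_1$, rewrites $\ell$
safely to $D;d_1;d_2;m_2$, where $V\cap\FV(m_2)=\emptyset$. Then $\SD$ makes
one more safe step. After the first definition of its result come at most
$d_1$, a definition $\vec v_2=g\vec y$ with $g$ fresh and
$\FV(\vec y)\subseteq\Def(d_1)$, and $m_2$. None of them uses a variable of
$V$.

\emph{Clause 2.} No step is taken, and $V\cap\FV(m_1)\subseteq W=\emptyset$.

\emph{Clause 3.} Since $d_1$ uses a variable of $V$, one component $C'$ of
$\Raw(D;d_1)$ contains both $C$ and $\F(d_1)$. Hence $W\subseteq\Var(C')$. Also
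$W\subseteq S\cap\FV(m_1)$ by (L), and $W$ is disjoint from the output, which
is positive. The induction hypothesis rewrites $\ell$ safely to
$D;d_1;d_2;m_2$, where
\[
  \emptyset\neq W\subseteq\Use(d_2),\qquad W\cap\FV(m_2)=\emptyset.
\]
The second fact shows that $\mu_{\Arr(d_1)}$ applies. The first links $\F(d_2)$
to a member of $C'$, so this step is safe. Finally, a variable of $V$ free in
$m_2$ would lie in $\FV(d_2;m_2)=\FV(m_1)$, hence in $W$, which is
impossible.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
Write $\ell=D;d;m$ with $x\in\Def(d)$. We first check that $\ell$ rewrites
safely to $D;\VEL(d;m,x)$. If $x\notin\FV(m)$, this is one step $\epsilon_x$.
Otherwise, let $H=\{x\}\cup\Arr(d)$. This set is contained in $\Var(\F(d))$, it
is contained in $S\cap\FV(m)$ by (L), and it is disjoint from the output.
Lemma~\ref{lem:VA}, with prefix $D;d$, rewrites $\ell$ safely to $D;d;d';m'$,
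where $H\subseteq\Use(d')\setminus\FV(m')$. So $\mu_H$ applies, and it is safe
because $x$ links $\F(d)$ to $\F(d')$.

From there, $\ell':=\VEL(\ell,x)$ is reached by one application of $\SD$ for
each definition of $D$, and these steps are safe. The term $\ell'$ has the same
output and free variables as $\ell$, and defines the same positive variables
except $x$. In particular $x\notin\Var(\Raw(\ell'))$. By
Prop.~\ref{prop:closed}, Lemma~\ref{lem:invariance}, and
Prop.~\ref{prop:closed} again,
\[
  \Fs(\ell')=\Raw(\ell')/S=\Raw(\ell)/S=\VEF(\Fs(\ell),x),
\]
as required.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:main}]
By induction on $n$, the case $n=0$ being trivial. As just noted,
$\VEL(\ell,x_1)$ has the same output as $\ell$ and still defines
$x_2,\dots,x_n$. Apply the induction hypothesis to it, and Th.~\ref{th:main} to
$\ell$ and $x_1$.\qed
\end{proof}

\end{document}
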